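\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\mt}{m_{\mathrm{t}}}
\newcommand{\Gt}{\Gamma_{\mathrm{t}}}
\newcommand{\as}{\alpha_{\mathrm{s}}}
\newcommand{\Nc}{N_{\mathrm{c}}}
\newcommand{\CF}{C_{\mathrm{F}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tq}{\mathrm{t}}
\newcommand{\bq}{\mathrm{b}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\tbar}{\overline{\mathrm{t}}}
\newcommand{\bbar}{\overline{\mathrm{b}}}
\newcommand{\ee}{\mathrm{e}^+\mathrm{e}^-}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\taup}{\tau_{\mathrm{p}}}
\newcommand{\vrel}{v_{\mathrm{rel}}}

\begin{document}

\begin{center}
{\LARGE\bf Colour Decorrelation and Multiplicities}\\[3mm]
{\LARGE\bf in Top Events to All Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
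\end{center}

\begin{abstract}
\noindent
Soft particle production in $\ee\to\tq\tbar\to\bq\W^+\,\bbar\W^-$ depends
on the angle $\theta$ between the two decays. The gluon interference behind
this effect is known analytically to first order in $\as$, and further
emissions have been left to parton showers. We show that it receives
corrections $[\as\ln(\mt/\Gt)]^n$ and sum them to all orders, without a
large-$\Nc$ approximation. The mean colour charge of each decay performs a
random walk on the sphere of directions. Near threshold, the $\ell$th
Legendre moment of the $\theta$ dependence is thereby multiplied by
$[\as(E_{\bq})/\as(\Gt)]^{2\Nc(2H_\ell-1)/\beta_0}$, where $H_\ell$ is a
harmonic number. For the physical top quark this roughly halves the first
moment, and it removes the logarithmic singularity at $\theta=0$. We also
treat massive $\bq$ quarks and moving top quarks, and derive the
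consequences for hadron multiplicities.
\end{abstract}

\section{Introduction}

The top quark lives long enough to radiate gluons, but not long enough to
form hadrons. Top pairs at a future $\ee$ collider will therefore show how
colour is shared between two systems that are created a known, perturbative
time apart. The cleanest case is
\begin{equation}
\ee\to\tq\tbar\to\bq\W^+\,\bbar\W^- ~,
\label{process}
\end{equation}
with both $\W$ bosons decaying to leptons. The pair is a colour singlet, so
the radiation from the two decays interferes.

The one-gluon pattern was obtained in Refs.~\cite{KOS,DKOS}. Close to
threshold, and for massless $\bq$ quarks at a relative angle $\theta$, the
interference adds to the gluon energy spectrum the term \cite{DKOS}
\begin{equation}
\omega\frac{\dd\Delta N_{\g}}{\dd\omega}
=\frac{2\CF\as}{\pi}\,\chi(\omega)\,F_0(\theta) ~,\qquad
\chi(\omega)=\frac{\Gt^2}{\Gt^2+\omega^2} ~,\qquad
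F_0=1+\ln z ~,
\label{first}
\end{equation}
where $z=\sin^2(\theta/2)$. Khoze and Sj\"ostrand \cite{KS} wrote the
pattern as a $\widehat{\bq\bbar}$ dipole of weight $\chi$, plus
$\widehat{\tq\bq}$ and $\widehat{\tbar\bbar}$ dipoles of weight $1-\chi$.
After adding showers and string fragmentation, they predicted a visible
rise of the mean multiplicity with $\theta$. A one-gluon formula does not
say how the three dipoles act on each other, so they compared several
scenarios.

The analytic knowledge of this radiation pattern has remained at first
order. Interference is known to cancel in inclusive cross sections
\cite{FKM}, and its one-loop effect on mass distributions has been
calculated \cite{BBC}. Fixed-order off-shell calculations are approaching
second order \cite{NNLO}. Multiple emission is treated by Monte Carlo
methods. Brooks, Skands and Verheyen \cite{BSV} interleave the decays with
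a shower, in a scheme they describe as heuristic. H\"oche and Reichelt
\cite{HR} build the one-gluon width dependence into the kernels of a shower
matched to next-to-leading order. Soft logarithms in top events have been
resummed numerically in Ref.~\cite{BBF}, but for $\Nc\to\infty$ and
$\Gt\to0$, where the interference is absent.

Equation (\ref{first}) is not the leading approximation for a narrow top
quark. Gluons with energies between $\Gt$ and
$E_{\bq}=(\mt^2-m_{\W}^2)/2\mt$ do not interfere themselves, but they move
the colour that a softer gluon sees. Their effect is governed by
\begin{equation}
\tau=\frac{\Nc}{2\pi}\int_{\Gt}^{E_{\bq}}\frac{\dd\omega}{\omega}\,
\as(\omega)=\frac{\Nc}{\beta_0}\ln\frac{\as(\Gt)}{\as(E_{\bq})} ~,\qquad
\beta_0=\frac{11\Nc-2n_f}{3} ~.
\label{tau}
\end{equation}
Our main result is that, to all orders in $\tau$ and for any $\Nc$, the
function $F_0$ in eq.~(\ref{first}) is replaced by
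\begin{equation}
F_\tau(\theta)=-\sum_{\ell=1}^{\infty}\frac{2\ell+1}{\ell(\ell+1)}\,
e^{-2\tau(2H_\ell-1)}\,P_\ell(\cos\theta) ~,\qquad
H_\ell=\sum_{k=1}^{\ell}\frac1k ~.
\label{main}
\end{equation}
It follows from a fully differential formula, eq.~(\ref{master}), which
also covers moving top quarks and massive $\bq$ quarks.

The logarithms are of the non-global type \cite{DS}, and we start from
their established evolution equation \cite{NGL,BBF}. Linear closed sectors
of that equation are known in other settings. The mean dipole density obeys
a BFKL equation \cite{MM}, and colour charge operators on the sphere have
been studied in Ref.~\cite{CCSZ}. The closure used below is the counterpart
of gluon reggeization under the map between jet evolution and small-$x$
evolution \cite{NGL}. Closest in spirit is the finding that a soft gluon
cloud rescales the $1/Q$ corrections to event shapes by a power of $\as$
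\cite{power}. What we add is the reduction of finite-width interference to
such a linear problem, and its solution. To our knowledge neither has been
given before.

Section 2 derives the radiation pattern and section 3 applies it to
multiplicities. The work is analytic throughout. We do not return to the
question of top mass reconstruction.

\section{The All-Order Picture}

We take $\as\to0$ with $\tau$, $\omega/\Gt$ and all velocities and angles
held fixed. This keeps every term $\as[\as\ln(\mt/\Gt)]^n$ of the
interference. Corrections carry a further power of $\as$ without a
logarithm, or a power of $\Gt/\mt$. For the production stage we write
$\taup$ instead of $\tau$, with $E_{\bq}$ in eq.~(\ref{tau}) replaced by
the largest gluon energy $E_{\tq}v_{\tq}^2\gg\Gt$. The top virtualities are
integrated over. One gluon, of momentum $k=\omega(1,\nn)$, is observed
inclusively, and its later collinear branchings are counted as
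fragmentation. With $J^{a\mu}$ the soft current, its distribution is
\begin{equation}
\dd N_{\g}=\frac{\dd\omega}{\omega}\,\frac{\dd\Omega}{4\pi}\,
\frac{\CF\as(\Gt)}{\pi}\,{\cal I} ~,\qquad
\CF\,{\cal I}=-\omega^2\langle J^{a\dagger}\cdot J^a\rangle ~.
\label{norm}
\end{equation}

We first remove the resonant propagators, extending the decay-time argument
of Ref.~\cite{DKOS} to any number of gluons. A top quark of four-velocity
$u$ and residual momentum $l$ has eikonal vertices and the propagator
\begin{equation}
\frac{i}{u\cdot l+i\Gt/2}
=\int_0^\infty\dd t\;e^{i(u\cdot l)t-\Gt t/2} ~.
\end{equation}
Along each top line the times of successive propagators add up to a proper
decay time, $t_1$ or $t_2$. The amplitude is thus proportional to
\begin{equation}
\int_0^\infty\dd t_1\,\dd t_2\;e^{i(\delta_1t_1+\delta_2t_2)}\,
e^{-\Gt(t_1+t_2)/2}\,{\cal A}(t_1,t_2) ~.
\end{equation}
Here $\delta_{1,2}$ are the invariant masses of the hard decay products
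minus $\mt$. The factor ${\cal A}$ is the amplitude of Wilson lines with a
production vertex at the origin and decay vertices at
$x_{1,2}=u_{1,2}t_{1,2}$. Integration of the square over $\delta_{1,2}$
sets the times in the amplitude and its conjugate equal. We may therefore
work at fixed $t_{1,2}$ and average with the weight
$\Gt^2e^{-\Gt(t_1+t_2)}$ at the end.

A real or virtual gluon of energy $\omega'$ that connects two different
vertices carries a phase $e^{i\omega'a}$, with $a\sim1/\Gt$. The integral
$\int_{\Gt}^\infty e^{i\omega'a}\,\dd\omega'/\omega'$ converges, and its
logarithmic singularity at $a=0$ is integrable over decay times and angles.
Such gluons give no large logarithm. This is an instance of the locality of
Wilson-line renormalization \cite{BNS}. Unobserved gluons with
$\omega'\ll\Gt$ cancel between real and virtual terms, and those with
$\omega'\sim\Gt$ cost a power of $\as$. All logarithms therefore come from
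three separate cascades, one at each vertex. On the scale $1/\Gt$, the
gluons of a cascade are additional lines leaving that vertex.

Let $D_1$ and $D_2$ be the partons of the two decay cascades. Let $D_0$
consist of the $\tq$, the $\tbar$ and the gluons of the production cascade.
With $j_i^\mu=p_i^\mu/(p_i\cdot k)$ and colour generators $T_i^a$, the
current for the observed gluon is
\begin{equation}
J^a=\sum_{i\in D_0}T_i^a\,j_i
+e^{ik\cdot x_1}\sum_{i\in D_1}T_i^a\,(j_i-j_{\tq})
+e^{ik\cdot x_2}\sum_{i\in D_2}T_i^a\,(j_i-j_{\tbar}) ~,
\label{current}
\end{equation}
where we used $T_{\tq}=\sum_{D_1}T_i$ and $T_{\tbar}=\sum_{D_2}T_i$. Each
interference term in eq.~(\ref{norm}) is at most linear in the colour
charges of a given decay. We therefore need only the mean distribution of
those charges.

Consider the top decay in the top rest frame, with real transverse gluon
polarizations. The top then does not radiate. A parton of velocity $\vv$
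has the current and the radiation pattern
\begin{equation}
\jj_{\vv}(\nn)=\frac{\vv-(\vv\cdot\nn)\,\nn}{1-\vv\cdot\nn} ~,\qquad
w(\vv,\nn)=\jj_{\vv}^2=\frac{v^2(1-x^2)}{(1-vx)^2} ~,
\label{jw}
\end{equation}
where $x=\hat\vv\cdot\nn$. We put $\JJ^c=\sum_iT_i^c\,\jj_{\vv_i}$. Let $O$
be an operator on the colours and velocities of the outgoing partons, and
let $\langle O\rangle$ denote $M^\dagger OM$, summed over all final states
of the cascade. The amplitudes $M$ are normalized to $\langle1\rangle=1$,
and $\langle O\rangle$ is a matrix in the colour of the top. The
leading-logarithmic evolution at finite $\Nc$ \cite{NGL,BBF} then reads
\begin{equation}
\frac{\dd\langle O\rangle}{\dd\tau}
=\frac{2}{\Nc}\int\frac{\dd\Omega}{4\pi}
\Big\langle\JJ^c\cdot O_+^{cd}(\nn)\,\JJ^d
-\tfrac12\{\JJ^c\cdot\JJ^c,O\}\Big\rangle
+i\,\langle[\Phi,O]\rangle ~.
\label{evol}
\end{equation}
The first term describes real emission. In it, $O_+^{cd}(\nn)$ is the
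operator $O$ in the presence of one more gluon along $\nn$, of colour $d$
in the amplitude and $c$ in the conjugate. The other terms are virtual. The
Coulomb phase $\Phi$ is a real multiple of
$\sum_{i<j}T_i\cdot T_j/v_{ij}$, where the sum runs over outgoing pairs and
$v_{ij}$ is their relative velocity \cite{CDT}.

In the decay at most one outgoing parton is massive, so all $v_{ij}=1$.
Colour conservation gives $2\sum_{i<j}T_i\cdot T_j=\CF-\sum_iT_i^2$. This
is a number, and the phase drops out.

For a function $h$ of the velocity, define the weighted colour charge
\begin{equation}
Q^a[h]=\sum_iT_i^a\,h(\vv_i) ~,\qquad
Q^a[h]_+^{cd}=\delta^{cd}\,Q^a[h]-if^{acd}\,h(\nn) ~.
\end{equation}
Collinear branchings leave it unchanged, so soft emission is its only
source of logarithms. Generators of different partons commute, and
$f^{acd}f^{cde}=\Nc\delta^{ae}$. The $\delta^{cd}$ piece and the virtual
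term of eq.~(\ref{evol}) thus combine to
\begin{equation}
-\tfrac12\big[\JJ^c,[\JJ^c,Q^a[h]]\big]
=-\frac{\Nc}{2}\sum_iT_i^a\,w(\vv_i,\nn)\,h(\vv_i) ~,
\label{loss}
\end{equation}
while the charge of the new gluon contributes
\begin{equation}
-if^{acd}\,\JJ^c\cdot\JJ^d\,h(\nn)
=-\frac i2f^{acd}\,[\JJ^c,\JJ^d]\,h(\nn)
=\frac{\Nc}{2}\sum_iT_i^a\,w(\vv_i,\nn)\,h(\nn) ~.
\label{gain}
\end{equation}
Only commutators appear, so all correlations between different partons have
cancelled. The sum is the closed equation
\begin{equation}
\frac{\dd}{\dd\tau}\langle Q^a[h]\rangle=\langle Q^a[Kh]\rangle ~,\qquad
(Kh)(\vv)=\int\frac{\dd\Omega}{4\pi}\,w(\vv,\nn)\,[h(\nn)-h(\vv)] ~.
\label{closed}
\end{equation}
Equations (\ref{loss}) and (\ref{gain}) hold with any collinear cut-off on
the $\jj_{\vv}$. The cut-off can be removed in eq.~(\ref{closed}), where
the integral converges for smooth $h$. At $\tau=0$ the $\bq$ carries all
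the colour of the top, and hence
\begin{equation}
\langle Q^a[h]\rangle=T_{\tq}^a\;(e^{\tau K}h)(\vv_{\bq}) ~.
\label{walk}
\end{equation}
The operator $K$ generates a random walk that jumps from $\vv$ to $\nn$ at
the rate $w$. The mean colour of the cascade is thus distributed like the
position of a single walker. The same holds for the $\tbar$ decay.

The production cascade can be treated in the same frame, with $Q^a$ summed
over the $\tbar$ and the gluons. The top does not appear in $\JJ^c$, so
$T_{\tq}^a$ passes through eqs.~(\ref{loss}) and (\ref{gain}). Apart from
the effect of $\Phi$,
\begin{equation}
\langle T_{\tq}^a\,Q^a[h]\rangle=-\CF\,(e^{\taup K}h)(\vv_{\tbar}) ~,
\qquad |\vv_{\tbar}|=\vrel=\frac{2v_{\tq}}{1+v_{\tq}^2} ~.
\label{prod}
\end{equation}
The choice $h=1$ for the $\tbar$ and $h=0$ for massless partons gives
\begin{equation}
\langle T_{\tq}\cdot T_{\tbar}\rangle=-\CF\,e^{-\taup w_0(\vrel)} ~,\qquad
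w_0(v)=\int\frac{\dd\Omega}{4\pi}\,w=\frac1v\ln\frac{1+v}{1-v}-2 ~.
\label{tt}
\end{equation}
Here $\Phi$ is a number plus a multiple of
$(1/\vrel-1)\,T_{\tq}\cdot T_{\tbar}$. It commutes with
$T_{\tq}\cdot T_{\tbar}$, so eq.~(\ref{tt}) is exact in $\Nc$, phase
included.

For other $h$ the phase can affect eq.~(\ref{prod}), but not before order
$\taup^4$. Two emissions are needed, because with at most one gluon the
singlet state is unique. Two powers of $\Phi$ are also needed, because all
the colour matrices are real in a trace basis and odd powers would give an
imaginary result. For $\Nc\to\infty$ the phase drops out altogether
\cite{BBF}.

We can now square eq.~(\ref{current}). Regard $j^\mu$ as a function of the
parton velocity, and define the averaged production and decay currents
\begin{equation}
A_1^\mu=(e^{\taup K}j^\mu)(\vv_{\tbar})-j_{\tq}^\mu ~,\qquad
B_1^\mu=(e^{\tau K}j^\mu)(\vv_{\bq})-j_{\tq}^\mu ~.
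\end{equation}
The currents $A_2$ and $B_2$ are defined by exchanging quarks and
antiquarks, with $K$ taken in the $\tbar$ rest frame. By eq.~(\ref{walk}),
the two decay sums in eq.~(\ref{current}) average to $T_{\tq}^aB_1$ and
$T_{\tbar}^aB_2$. By colour conservation, the production sum equals
$\sum_{i\neq\tq}T_i^a(j_i-j_{\tq})$, so its product with $T_{\tq}^a$
averages to $-\CF A_1$. With $\omega_{1,2}=k\cdot u_{1,2}$, the decay-time
average of $e^{ik\cdot x_1}$ is $\Gt/(\Gt-i\omega_1)$, and similarly for
$x_2$. Taking real parts, we obtain
\begin{equation}
\begin{split}
{\cal I}_{\mathrm{dec-dec}}&=2\omega^2\,
\frac{\Gt^2\,(\Gt^2+\omega_1\omega_2)}
{(\Gt^2+\omega_1^2)(\Gt^2+\omega_2^2)}\;
e^{-\taup w_0(\vrel)}\;B_1\cdot B_2 ~,\\[1mm]
{\cal I}_{\mathrm{prod-dec}}&=2\omega^2\,
\big[\chi(\omega_1)\,A_1\cdot B_1+\chi(\omega_2)\,A_2\cdot B_2\big] ~.
\end{split}
\label{master}
\end{equation}
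The first line is exact in $\Nc$ for any top velocity. The second is exact
up to the Coulomb terms just described.

It remains to solve the walk. On the sphere $v=1$, rotational invariance
makes the spherical harmonics eigenfunctions of $K$. For $\ell\geq1$ the
eigenvalue is $-\gamma_\ell$, with
\begin{equation}
\gamma_\ell=\frac12\int_{-1}^1\dd x\,\frac{1+x}{1-x}\,[1-P_\ell(x)]
=\int_{-1}^1\dd x\,\frac{1-P_\ell(x)}{1-x}-1=2H_\ell-1 ~.
\label{gamma}
\end{equation}
The last integral is classical \cite{Tuck}. It follows by induction from
the Christoffel--Darboux identity
$\ell\,(P_{\ell-1}-P_\ell)=(1-x)\sum_{k<\ell}(2k+1)P_k$. The first values
are $\gamma_\ell=1,\,2,\,8/3,\,19/6$.

The current is a gradient on the sphere of gluon directions,
$\jj_{\vv}=-\nabla\ln(1-vx)$. Direct differentiation gives
\begin{equation}
\nabla^2\ln(1-vx)=\frac{1-v^2}{(1-vx)^2}-1 ~.
\label{laplace}
\end{equation}
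Let $p_\ell(v)$ and $w_\ell(v)$ be the moments
$\frac12\int_{-1}^1\dd x\,P_\ell(x)(\cdots)$ of $(1-v^2)/(1-vx)^2$ and of
$w$, respectively. Since $\nabla^2P_\ell=-\ell(\ell+1)P_\ell$, we can write
\begin{equation}
(e^{\tau K}\jj)(\vv)=\sum_{\ell\geq1}c_\ell\,a_\ell(\tau,v)\,
\nabla P_\ell(\hat\vv\cdot\nn) ~,\qquad
c_\ell=\frac{2\ell+1}{\ell(\ell+1)} ~,
\label{multipole}
\end{equation}
with $a_\ell(0,v)=p_\ell(v)$. For a massless parton $p_\ell=1$ and
$a_\ell=e^{-\tau\gamma_\ell}$. For a massive one eq.~(\ref{closed}) gives
$\partial_\tau a_\ell=-w_0a_\ell+w_\ell\,e^{-\tau\gamma_\ell}$, so that
\begin{equation}
a_\ell(\tau,v)=p_\ell\,e^{-\tau w_0}
+w_\ell\,\frac{e^{-\tau\gamma_\ell}-e^{-\tau w_0}}{w_0-\gamma_\ell} ~.
\label{al}
\end{equation}
The massless limit is smooth, because $p_\ell\to1$ and
$w_0-w_\ell\to\gamma_\ell$ as $v\to1$. Equations (\ref{multipole}) and
(\ref{al}) give the transverse parts of $\omega_1B_1$ and $\omega_1A_1$ in
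the top rest frame, with arguments $(\tau,v_{\bq})$ and $(\taup,\vrel)$.
The currents are conserved, so this determines eq.~(\ref{master})
completely.

Four points help to check and interpret the result.
\begin{enumerate}
\item At $\tau=\taup=0$, eq.~(\ref{master}) is the known one-gluon
interference \cite{KOS,DKOS}. If also $\Gt\to\infty$, it combines with the
three squared terms to give $-\omega^2(j_{\bq}-j_{\bbar})^2$, the pattern
of a directly produced $\bq\bbar$ pair.
\item The first correction can be found without eq.~(\ref{evol}). The decay
$\tq\to\bq\g\W$ has the probability $(2\CF/\Nc)\,\tau w\,\dd\Omega/4\pi$.
In it $T_{\tq}\cdot T_{\g}=\Nc/2$, so the gluon carries the fraction
$\Nc/2\CF$ of the top charge. The product is the jump probability of
eq.~(\ref{closed}).
\item The effect is purely non-Abelian, since $\tau$ is proportional to the
adjoint Casimir. It is absent for photons radiated by $\W$ pairs.
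\item At large $\Nc$ the walker is the parton that is currently the colour
neighbour of the top. The dipole of weight $\chi$ must therefore be
stretched between the colour neighbours of $\tq$ and $\tbar$, after all
harder emissions. Both three-dipole scenarios of Ref.~\cite{KS} attach it
to the $\bq$ and $\bbar$, which amounts to $\tau=0$ in the perturbative
interference. Dipole showers such as those of Refs.~\cite{BSV,HR} may
generate the effect numerically at leading colour. Equation (\ref{master})
allows that to be tested.
\end{enumerate}

\section{Multiplicity Studies}

We now turn to the setting of Ref.~\cite{KS}, with $v_{\tq}\ll1$ and spin
correlations neglected. The production vertex then radiates with a
probability of order $v_{\tq}^2$, the pair stays a singlet, and only
${\cal I}_{\mathrm{dec-dec}}$ survives. After integration over the gluon
direction, the squared terms cannot depend on $\theta$, since each refers
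to one decay only. We define $\theta$ as the angle between the two $\W$
momenta. It equals the $\bq\bbar$ angle at lowest order and is insensitive
to soft and collinear emission.

Partial integration and the addition theorem give
\begin{equation}
\int\frac{\dd\Omega}{4\pi}\,\nabla P_\ell(\hat\vv_{\bq}\cdot\nn)\cdot
\nabla P_{\ell'}(\hat\vv_{\bbar}\cdot\nn)
=\frac{\delta_{\ell\ell'}}{c_\ell}\,P_\ell(\cos\theta) ~.
\end{equation}
The Minkowski product $B_1\cdot B_2$ is minus the product of the transverse
parts. Equations (\ref{master}) and (\ref{multipole}) therefore yield
\begin{equation}
\omega\frac{\dd\Delta N_{\g}}{\dd\omega}
=-\frac{2\CF\as(\Gt)}{\pi}\,\chi(\omega)
\sum_{\ell\geq1}c_\ell\,a_\ell^2(\tau,v_{\bq})\,P_\ell(\cos\theta) ~.
\label{spectrum}
\end{equation}
For massless $\bq$ quarks, which we take from now on, this establishes
eq.~(\ref{main}). There is no $\ell=0$ term, so the interference averages
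to zero over $\cos\theta$ at every order in $\tau$. At $\tau=0$ the zero
mean and eq.~(\ref{laplace}) reproduce $F_0=1+\ln z$.

The first correction has a closed form. Put
$S=\sum_\ell 2H_\ell\,c_\ell P_\ell$. By eq.~(\ref{gamma}), $\nabla^2S$ has
the Legendre moments of the distribution $[1/z]_+$. Hence
$\partial_z[z(1-z)\,\partial_zS]=1/z$ for $z>0$. Taking the solution that
is regular at $z=1$ and has zero mean, we find
\begin{equation}
F_\tau=F_0+2\tau\,(F_0+S)+{\cal O}(\tau^2) ~,\qquad
S=\tfrac12\ln^2z+\mathrm{Li}_2(1-z)-\frac{\pi^2}{6} ~.
\label{second}
\end{equation}
At $\theta=\pi$ the coefficient of $\tau$ is $2-\pi^2/3$. This agrees with
a direct application of the kernel,
$2KF_0=2\int_0^1\dd y\,(1-y)\ln(1-y)/y$.

The expansion fails at small angles, where the resummed function behaves
quite differently from $F_0$. The coefficients in eq.~(\ref{main}) fall as
$2e^{2\tau(1-2\gamma_{\mathrm{E}})}\ell^{-1-4\tau}$, so $F_\tau$ is finite
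and continuous for every $\tau>0$. To find the approach to $\theta=0$, use
$P_\ell(\cos\theta)\to J_0(\ell\theta)$ together with the bound
$0\leq1-P_\ell\leq\min[2,\ell(\ell+1)\theta^2/4]$. For $0<\tau<1/2$,
dominated convergence turns the sum into the integral
$\int_0^\infty\dd y\,y^{-1-4\tau}[1-J_0(y)]$, with the result
\begin{equation}
F_\tau(\theta)-F_\tau(0)\simeq e^{2\tau(1-2\gamma_{\mathrm{E}})}\,
\frac{\Gamma(1-2\tau)}{\Gamma(1+2\tau)}\,\frac{z^{2\tau}}{2\tau}
\qquad(\theta\to0) ~.
\label{cusp}
\end{equation}
Two parallel $\bq$ jets thus screen each other only partly, because their
colour has spread away from the jet axes.

The slope is in fact reduced at every angle. The function
$1+\nabla^2F_\tau=1+\sum_{\ell\geq1}(2\ell+1)e^{-2\tau\gamma_\ell}P_\ell$
is the probability density of the walk after a time $2\tau$. Let $\Pi(z)$
be the probability that the walk ends within an angle $\theta$ of its
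starting point. Gauss's theorem on this cap gives
\begin{equation}
\frac{\dd F_\tau}{\dd\theta}=\frac{\Pi(z)-z}{1-z}\;
\frac{\dd F_0}{\dd\theta} ~.
\label{slope}
\end{equation}
Clearly $\Pi\leq1$. To see that $\Pi\geq z$, replace $w$ by $\min(w,C)$
with a large constant $C$. The law of the walk is then a Poisson mixture of
convolution powers of a function that does not increase with angle. Such a
function is a positive superposition of caps, and the overlap of two caps
does not grow with their separation. Every convolution power is therefore
non-increasing as well, and gives the cap at least its uniform share $z$.
The bound survives $C\to\infty$, since all Legendre moments converge. Hence
\begin{equation}
0\leq\frac{\dd F_\tau}{\dd\theta}\leq\frac{\dd F_0}{\dd\theta} ~.
\label{bound}
\end{equation}

For the size of the effect we take $\mt=172.5$~GeV, $\Gt=1.3$~GeV and
one-loop five-flavour running from $\as(m_{\mathrm{Z}})=0.118$. Then
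$E_{\bq}=67.5$~GeV and $\tau=0.35$. The first three Legendre moments are
multiplied by $0.50$, $0.25$ and $0.15$, and the series (\ref{main}) gives
the following values.
\begin{center}
\begin{tabular}{l|rrrrrr}
$\theta$ & $0^\circ$ & $30^\circ$ & $60^\circ$ & $90^\circ$ &
$120^\circ$ & $180^\circ$\\ \hline
$F_0$ & $-\infty$ & $-1.70$ & $-0.39$ & $0.31$ & $0.71$ & $1.00$\\
$F_{0.35}$ & $-1.22$ & $-0.78$ & $-0.30$ & $0.09$ & $0.37$ & $0.60$
\end{tabular}
\end{center}
The rise from $30^\circ$ to $180^\circ$ is halved. Moving the lower limit
in eq.~(\ref{tau}) by a factor of two in either direction varies
$e^{-2\tau}$ between $0.4$ and $0.6$, which indicates the size of the
subleading logarithms.

Experiments count hadrons rather than gluons. When $\Gt$ is large compared
with the hadronic scale, the spectrum of hadrons with energy $E\sim\Gt$
follows by convolution with the gluon fragmentation function $D_{\g}$:
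\begin{equation}
\frac{\dd\Delta N}{\dd E}=F_\tau(\theta)\;\frac{2\CF\as(\Gt)}{\pi}
\int_E^\infty\frac{\dd\omega}{\omega^2}\,\chi(\omega)\,
D_{\g}(E/\omega,\Gt) ~.
\label{hadspec}
\end{equation}
In this limit the angular shape is independent of the fragmentation and of
the hadron species.

The total multiplicity also involves much softer gluons and hadronization,
and here we need one further assumption. We adopt the usual dipole
description \cite{dipole}, in which the particles produced below the scale
$\Gt$ add up over pairs of harder partons. A pair contributes
$-T_i\cdot T_j\,n(\theta_{ij})/\CF$, where $n=\sum_\ell n_\ell P_\ell$ is
the yield of a quark--antiquark antenna. At large $\Nc$ this is a sum over
colour neighbours, as in the string model. Terms that refer to one parton
only, such as the logarithm of its energy, do not depend on $\theta$.
Neither do pairs within one decay. For the remaining pairs we apply
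eq.~(\ref{walk}) to each decay and obtain
\begin{equation}
N(\theta)=\overline N+\sum_{\ell\geq1}e^{-2\tau\gamma_\ell}\,n_\ell\,
P_\ell(\cos\theta) ~,
\label{general}
\end{equation}
where $\overline N$ is the average over $\cos\theta$. The suppression
factors are thus the same whatever the non-perturbative function $n$ may
be.

Boost invariance along the dipole largely fixes $n$. Let $\rho(k_\perp)$ be
the number of hadrons per unit rapidity when gluons are allowed up to a
transverse momentum $k_\perp$. Let $z_{ij}$, $z_i$ and $z_j$ be the
variable $z$ for the angles between the two partons and between each parton
and $\nn$, and put $V=z_{ij}/(z_iz_j)$. The rapidity element is
$V\dd\Omega/8\pi$, and $k_\perp=2\omega/\sqrt V$. Take
$\rho\propto k_\perp^{2\epsilon}$ and a cut $\omega<\Gt$. The standard
angular integral \cite{vN}
\begin{equation}
\int\frac{\dd\Omega}{4\pi}\,(z_iz_j)^{-a}
=\frac{\Gamma^2(1-a)}{\Gamma(2-2a)}\;{}_2F_1(a,a;1;1-z_{ij})
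\end{equation}
at $a=1-\epsilon$, followed by Euler's transformation, gives
\begin{equation}
\begin{split}
n&=\rho(2\Gt)\,\frac{\Gamma^2(\epsilon)}{2\Gamma(2\epsilon)}\;
z_{ij}^\epsilon\;{}_2F_1(\epsilon,\epsilon;1;1-z_{ij})\\
&=\mathrm{const}+\rho(2\Gt)\,\big[F_0+\epsilon S+{\cal O}(\epsilon^2)\big] ~.
\end{split}
\end{equation}
Replacing the sharp cut by $\chi(\omega)$ only multiplies this by
$\pi\epsilon/\sin\pi\epsilon=1+{\cal O}(\epsilon^2)$. The function $S$ is
the one found in eq.~(\ref{second}), so the bracket equals
$e^{-\epsilon}F_{\epsilon/2}$ to this order. Equation (\ref{general})
becomes
\begin{equation}
N(\theta)=\overline N+\rho\big(2\Gt/\sqrt e\,\big)\,
\big[F_{\tau+\epsilon/2}(\theta)+{\cal O}(\epsilon^2)\big] ~.
\label{total}
\end{equation}
A plain string corresponds to $\epsilon\to0$, and an asymptotic gluon
cascade to $\epsilon=\sqrt{\Nc\as/2\pi}$. Both give a shape from the same
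one-parameter family, with the height of the rapidity plateau as the
normalization. The soft cascade merely lengthens the walk.

The strings of Ref.~\cite{KS} pass through the emitted gluons, so the
hadron-level curves shown there already contain part of this dilution. The
factor of two found above is relative to eq.~(\ref{first}), or to a single
$\bq\bbar$ string. It should not be applied to those curves.

\section{Conclusion}

Gluons harder than the top width do not connect the two decays in process
(\ref{process}), yet they change the interference of softer gluons by an
amount of order unity. We have summed their effect at leading-logarithmic
accuracy. The sum can be done at finite $\Nc$ because the interference
involves only the mean colour charge of each decay, which obeys a closed
equation.

The consequences for top events are as follows.
\begin{itemize}
\item The rise of the soft gluon yield with $\theta$ persists to all
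orders, with a reduced slope at every angle. Its shape is given by
eq.~(\ref{main}) and is finite at $\theta=0$.
\item Each Legendre moment scales with its own power of
$\as(E_{\bq})/\as(\Gt)$. For the physical top quark the first moment is
reduced to about one half and the second to about one quarter. Within the
dipole description of hadronization, the same factors apply to the total
hadron multiplicity.
\item Above threshold, radiation at the production stage suppresses the
interference between the decays by the further factor
$e^{-\taup w_0(\vrel)}$.
\item The exponents $2H_\ell-1$ give an exact benchmark for the logarithmic
accuracy and the colour treatment of width-aware showers.
\end{itemize}

We have not calculated the next-to-leading logarithms or the power
corrections in the ratio of the hadronic scale to $\Gt$. With a width of
only 1.3~GeV, both will matter in a precise comparison with data. Colour
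reconnection through the exchange of two soft gluons also lies beyond our
accuracy. Equation (\ref{walk}) itself does not depend on how the top quark
was produced, so it can be used for the decay side of the corresponding
calculation at hadron colliders.

\end{document}
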